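# A two-colouring proof of the Bulgakov–Kozachinskiy–Vyalyi theorem on cross-$t$-intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem that yields Hirschorn's conjecture up to a polynomial factor. We encode the two families as the red and the blue cliques of a single colouring, and sort the colouring. The conclusion then follows by comparing two increasing lists. As a by-product, the factor $n^2$ in the approximate form of Hirschorn's conjecture improves to $O(n\log n)$.

## 1. The theorem and its known proofs

Write $[n]=\{1,\dots,n\}$, and let $t$ be a positive integer. Families $\mathcal F$ and $\mathcal G$ are *cross-$t$-intersecting* if $|F\cap G|\ge t$ for all $F\in\mathcal F$ and $G\in\mathcal G$. The following is the main theorem of Bulgakov, Kozachinskiy and Vyalyi [1, Theorem 2].

**Theorem.** *Let $\mathcal F\subseteq\binom{[n]}a$ and $\mathcal G\subseteq\binom{[n]}b$ be cross-$t$-intersecting. Then there are $\mathcal F^*\subseteq\binom{[n]}a$ and $\mathcal G^*\subseteq\binom{[n]}b$, with $|\mathcal F^*|=|\mathcal F|$ and $|\mathcal G^*|=|\mathcal G|$, such that for all $F\in\mathcal F^*$ and $G\in\mathcal G^*$ some $s\in[n]$ satisfies*

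$$|F\cap[s]|+|G\cap[s]|\ge s+t. \tag{1}$$

The proof in [1] is not the simplest known. The simplest I know goes back to Frankl [4] and uses the shifting of Erdős, Ko and Rado [3]. Shimizu and Tokushige [8, §4] give a complete recent account; see also [6, §2] for a single family. Besides the termination of shifting, that proof needs two lemmas.

- **The preservation lemma** says that shifting both families keeps them cross-$t$-intersecting. One traces a supposed bad pair back to the original families, determines which set moved and which was blocked, and gets a contradiction from the blocking set.
- **Frankl's lemma** says that shifted cross-$t$-intersecting families satisfy (1). One takes a violating pair with $|F\cap G|$ least, and finds a point outside $F\cup G$ before the $t$-th common element. One moves that element of $F$ to this point, and checks in two ranges of $s$ that the new pair still violates (1).

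The paper [1] cites the first lemma and proves the second by a longer minimal-counterexample argument.

**What is new.** The proof below uses neither lemma and does not shift $\mathcal F$ or $\mathcal G$. It works with sets of size $a-t+1$. At this level the hypothesis says only that no set is both red and blue, and exchanging colours preserves that automatically. At the same level, (1) can be read off directly, without a minimal counterexample. Only one substantive check remains: sorting a colouring does not reduce the number of cliques of either colour. This check involves neither $t$ nor intersection sizes.

**Credit.** The contribution is this reduction; the tools are classical. Passing to complements and shadows is familiar for $t=1$ from Daykin [2]. Sorting is the shift of [3] applied to a colour class. Its effect on cliques of both colours was used for graphs by Huang, Linial, Naves, Peled and Sudakov [7, §2], and the one-colour statement underlies the shifting proof of the Kruskal–Katona theorem [5]. The last line of the proof is the computation in [1, Lemma 9, (b)⇒(a)]. None of these results is assumed.

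## 2. The proof

If either family is empty, there is nothing to prove. Otherwise $r:=a-t+1$ satisfies $1\le r\le a$. Write $X+i$ for $X\cup\{i\}$.

**Colour.** Colour an $r$-subset of $[n]$ red if it lies in a member of $\mathcal F$, and blue otherwise. A *red (blue) clique* is a subset of $[n]$ all of whose $r$-subsets are red (blue). The members of $\mathcal F$ are red cliques. The complements of the members of $\mathcal G$ are blue cliques, because $|F\setminus G|<r$ for all $F\in\mathcal F$ and $G\in\mathcal G$.

**Sort.** Fix $i<j$. For every $(r-1)$-set $D$ avoiding $i$ and $j$ such that $D+i$ is blue and $D+j$ is red, exchange these two colours.

The number of red cliques of any given size does not drop. Indeed, a set containing both or neither of $i,j$ keeps its number of red $r$-subsets. The other sets come in pairs $K+i$, $K+j$, with $K$ avoiding $i$ and $j$. If both are red cliques, nothing inside them changes. If just one is, then $K$ is a red clique and every pair $D+i$, $D+j$ with $D\subseteq K$ has a red member, so $K+i$ is a red clique afterwards. The same argument applies to blue cliques, with $i$ and $j$ interchanged.

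Each exchange lowers the total sum of the elements of the red $r$-sets. So we can repeat this operation until no exchange is possible for any $i<j$. Then

$$\text{a red $r$-set stays red when one element is replaced by a smaller non-member.} \tag{2}$$

In this final colouring, let $\mathcal F^*$ consist of any $|\mathcal F|$ red cliques of size $a$. Let $\mathcal G^*$ consist of the complements of any $|\mathcal G|$ blue cliques of size $n-b$.

**Compare.** Take $F\in\mathcal F^*$ and $G\in\mathcal G^*$. Let $x_1<\dots<x_r$ be the $r$ largest elements of $F$; they form a red set. Let $y_1<y_2<\cdots$ be the elements of the blue clique $[n]\setminus G$.

If $y_k$ existed and satisfied $y_k\le x_k$ for every $k\le r$, we could replace $x_1$ by $y_1$, then $x_2$ by $y_2$, and so on. By (2), the blue set $\{y_1,\dots,y_r\}$ would be red. Hence, for some $k\le r$, at most $k-1$ elements of $[x_k]$ lie outside $G$. With $s=x_k$,

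$$|F\cap[s]|=t-1+k\qquad\text{and}\qquad |G\cap[s]|\ge s-k+1. \tag{3}$$

Adding these gives (1). ∎

## 3. A by-product: a smaller factor

This section is not needed for the theorem. A *Hirschorn pair* consists of the families

$$\Big\{F\in\tbinom{[n]}a:|F\cap[s]|\ge u\Big\},\qquad \Big\{G\in\tbinom{[n]}b:|G\cap[s]|\ge v\Big\},$$

where $u,v,s\in[n]$ and $u+v=s+t$. Let $M$ be the largest product of the sizes of the two families in such a pair. Hirschorn conjectured that $|\mathcal F||\mathcal G|\le M$ for all cross-$t$-intersecting pairs. It is shown in [1] that this can fail, but that $|\mathcal F||\mathcal G|\le n^2M$ always holds. Since (3) has only $r$ choices of $k$, we can do better.

**Corollary.** *Let $1\le t\le a\le b\le n$ and $r=a-t+1$. If $\mathcal F\subseteq\binom{[n]}a$ and $\mathcal G\subseteq\binom{[n]}b$ are cross-$t$-intersecting, then*

$$|\mathcal F||\mathcal G|\le 2r\ln(2r)\,M.$$

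*Proof.* Taking $s=u=v=t$ shows that $M>0$. Put $p=|\mathcal F|$, $q=|\mathcal G|$ and $C=pq/M$. Since $2\ln 2>1$, we may assume $C\ge1$.

Fix $k\le r$, and list $\mathcal F^*$ as $F_1,\dots,F_p$ in nondecreasing order of $x_k$. Let $s$ be the value of $x_k$ for $F_m$. In the Hirschorn pair with this $s$, $u=t-1+k$ and $v=s-k+1$, the first family contains $F_1,\dots,F_m$. The second therefore has at most $M/m$ members. So at most $\min(q,M/m)$ sets $G\in\mathcal G^*$ satisfy (3) with $F_m$ and this $k$.

Every pair in $\mathcal F^*\times\mathcal G^*$ satisfies (3) for some $k$. Hence

$$pq\le r\sum_{m=1}^p\min(q,M/m)\le r\int_0^p\min(q,M/z)\,dz=rM(1+\ln C).$$

Applying $1+\ln z\le z$ with $z=C/(2r)$ gives

$$C\le r(1+\ln C)\le r\ln(2r)+C/2,$$

so $C\le 2r\ln(2r)$. ∎
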